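\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\def\Hom{\operatorname{Hom}}
\def\sEnd{\operatorname{\underline{End}}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\tr{\operatorname{Tr}}
\def\syz{\mathrm{\Omega}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\Spec{\operatorname{\mathsf{Spec}}}
\def\Supp{\operatorname{\mathsf{Supp}}}
\def\s{\operatorname{\mathsf{S}}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\V{{\mathbb V}}

\begin{document}
\title[Resolving subcategories closed under tensor products]{A short proof of the classification of resolving subcategories closed under tensor products}
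\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian ring.
Takahashi proved that the resolving subcategories of finitely generated $R$-modules that are closed under tensor products and transposes are classified by their nonfree loci.
We give a short, self-contained and elementary proof of this theorem.
A separate argument shows that closure under transposes is automatic, which answers a question of Takahashi.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the following theorem of Takahashi.
It appears below as Theorem \ref{main}.

\begin{thm}\label{intro}
For a commutative Noetherian ring $R$, the map sending a subcategory to its nonfree locus identifies the following two collections:
\begin{itemize}
\item
resolving subcategories of $\mod R$ that are closed under both tensor products and transposes,
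\item
specialization-closed sets $\Phi\subseteq\Spec R$ with $\Phi\subseteq\s(R)$.
\end{itemize}
\end{thm}

\noindent
We write $\mod R$ for the category of finitely generated $R$-modules, and put $\s(R)=\{\p\in\Spec R\mid R_\p\text{ is not a field}\}$.

For Cohen--Macaulay local rings this is the main theorem of \cite{crs}.
The proof there localizes the subcategory and relies on three earlier results.
The first produces a nonfree module that is free on the punctured spectrum \cite[Theorem A]{res}, the second builds all such modules from the residue field \cite[Theorem 2.4]{stcm}, and the third, a variant of \cite[Proposition 4.7]{stcm}, returns from the localizations to $R$.
Takahashi later removed the hypotheses on the ring \cite[Corollary 1.4]{kos}, using a structure theorem for Koszul complexes up to quasi-isomorphism \cite[Theorem 3.1]{kos}.

Our proof needs none of these results, nor the local-global principle of Dao and Takahashi \cite[Proposition 3.3]{DT}.
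It has two steps, both carried out over $R$ itself.
In Section \ref{sec3} we show that a resolving subcategory $\X$ contains a module $M$ once it contains $R/\p$ for all $\p$ in the nonfree locus of $M$.
This takes only a few lines, because the induction keeps $M$ fixed and changes $\X$.
In Section \ref{sec4} we produce the modules $R/\p$ from a single exact sequence of Tor modules.
The only other tools are the horseshoe lemma, the snake lemma and prime filtrations.

The last two sections are not needed for Theorem \ref{intro}.
In Section \ref{sec5} we prove that closure under transposes can be deleted from the statement.
This answers \cite[Question 4.8]{crs}; we know of no earlier answer.
In Section \ref{sec6} we check that closure under tensor products cannot be deleted.

\section{Preliminaries}\label{sec2}

This section fixes the terminology and proves two standard lemmas.

\begin{conv}
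The letter $R$ stands for a commutative Noetherian ring.
Modules are finitely generated, and subcategories are full and closed under isomorphism.
Unadorned $\otimes$, $\Hom$, $\Tor$ and $\Ext$ are taken over $R$, and $M^*=\Hom(M,R)$.
Every module $M$ has a {\em prime filtration}, that is, a finite filtration whose factors have the form $R/\p$ with $\p\in\Supp M$.
\end{conv}

\begin{dfn}
Let $M$ be an $R$-module, $\X$ a subcategory of $\mod R$ and $\Phi$ a subset of $\Spec R$.
\begin{enumerate}[(1)]
\item
We call $\X$ {\em resolving} when $R\in\X$ and $\X$ is stable under direct summands, extensions and kernels of epimorphisms.
We call $\Phi$ {\em specialization-closed} when it is a union of closed sets.
\item
The {\em nonfree loci} of $M$ and $\X$ are
$$
\V(M)=\{\p\in\Spec R\mid M_\p\text{ is not $R_\p$-free}\},\qquad
\V(\X)=\bigcup_{X\in\X}\V(X).
$$
The modules $N$ with $\V(N)\subseteq\Phi$ form a subcategory $\V^{-1}(\Phi)$.
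\item
Given a free presentation $F_1\xrightarrow{\partial}F_0\to M\to0$, the cokernel $\tr M$ of $\partial^*$ is the {\em transpose} of $M$.
It is unique up to projective summands \cite{AB}, so whether it lies in a resolving subcategory does not depend on the presentation.
In particular, over a local ring one may use minimal presentations, as in \cite{crs}.
\item
We write $\sEnd(M)$ for the cokernel of the natural map $M^*\otimes M\to\Hom(M,M)$.
The image of this map consists of the endomorphisms that factor through a free module.
\end{enumerate}
\end{dfn}

The first lemma is well known; see for instance \cite[Lemma (3.9)]{Y}.

\begin{lem}\label{end}
For every $R$-module $M$ one has $\V(M)=\Supp\sEnd(M)$ and $\sEnd(M)\cong\Tor_1(\tr M,M)$.
\end{lem}

\begin{proof}
The module $\sEnd(M)$ vanishes if and only if the identity of $M$ factors through a free module, that is, if and only if $M$ is projective.
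Its formation commutes with localization, which gives the first assertion.
A surjection from a free module $Q$ onto $M^*$ yields an exact sequence $Q\to F_0^*\to F_1^*\to\tr M\to0$.
Hence $\Tor_1(\tr M,M)$ is the homology of
$$
Q\otimes M\to\Hom(F_0,M)\to\Hom(F_1,M).
$$
The kernel of the second map is $\Hom(M,M)$, and the image of the first is the image of $M^*\otimes M$.
\end{proof}

The second lemma is the formal half of the classification.

\begin{lem}\label{easy}
\begin{enumerate}[\rm(1)]
\item
For any subcategory $\X$ of $\mod R$, the set $\V(\X)$ is specialization-closed and lies in $\s(R)$, and $\X\subseteq\V^{-1}(\V(\X))$.
\item
Let $\Phi\subseteq\s(R)$ be specialization-closed in $\Spec R$.
Then $\V^{-1}(\Phi)$ is resolving and closed under tensor products and transposes, and $\V(\V^{-1}(\Phi))=\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each $\V(X)$ is closed by Lemma \ref{end}, and modules over a field are free.
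The last inclusion holds by definition.

(2) All the operations in question commute with localization, and over a local ring they take free modules to free modules.
This gives the closure properties.
Clearly $\V(\V^{-1}(\Phi))\subseteq\Phi$.
If $\p\in\Phi$, then $R_\p$ is not a field, so its residue field is not $R_\p$-free.
Thus $\p\in\V(R/\p)\subseteq\Supp R/\p\subseteq\Phi$, which gives the other inclusion.
\end{proof}

\section{A membership criterion}\label{sec3}

In this section we find a sufficient condition for a module to lie in a given resolving subcategory.
It rests on one construction.

\begin{dfn}
Let $x\in R$ and let $M$ be an $R$-module.
Choose a surjection $\pi:F\to M$ with $F$ free, and let $K_x(M)$ be the kernel of
$$
(x,\pi):M\oplus F\to M.
$$
\end{dfn}

If $\pi':F'\to M$ is another choice, with resulting kernel $K'$, then each of $\pi,\pi'$ factors through the other.
Hence $K_x(M)\oplus F'$ and $K'\oplus F$ are both isomorphic to the kernel of $(x,\pi,\pi'):M\oplus F\oplus F'\to M$.
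So whether $K_x(M)$ lies in a resolving subcategory does not depend on $\pi$.

\begin{lem}\label{shift}
Let $\X$ be a resolving subcategory of $\mod R$ and let $x\in R$.
Let $\Y$ consist of the modules $M$ with $K_x(M)\in\X$.
\begin{enumerate}[\rm(1)]
\item
The subcategory $\Y$ is resolving.
\item
If $(0:_Mx)$ and $M/xM$ are in $\X$, then $M\in\Y$.
\item
If $M\in\Y$ and $x\sEnd(M)=0$, then $M\in\X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) With the obvious choices, $K_x(R)\cong R$ and $K_x(M\oplus N)\cong K_x(M)\oplus K_x(N)$.
Given an exact sequence $0\to L\to M\to N\to0$, choose the three surjections compatibly by the horseshoe lemma.
The snake lemma then gives an exact sequence
$$
0\to K_x(L)\to K_x(M)\to K_x(N)\to0.
$$
Thus $\Y$ inherits each defining property from $\X$.

(2) The projection $K_x(M)\to F$ has kernel $(0:_Mx)\in\X$.
Its image is the kernel of the surjection $F\to M/xM$, which is also in $\X$.
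Hence $K_x(M)\in\X$.

(3) Multiplication by $x$ on $M$ factors through a free module, so it equals $\pi h$ for some $h:M\to F$.
The map $m\mapsto(m,-h(m))$ is a section of the projection $K_x(M)\to M$.
Hence $M$ is a direct summand of $K_x(M)\in\X$.
\end{proof}

\begin{prop}\label{ind}
Let $M$ be an $R$-module and let $x_1,\dots,x_n\in R$ annihilate $\sEnd(M)$.
If a resolving subcategory $\X$ of $\mod R$ contains every module annihilated by the ideal $(x_1,\dots,x_n)$, then it contains $M$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $\X$ at once.
If $n=0$, then $\X=\mod R$.
Let $n>0$, and form the resolving subcategory $\Y$ of Lemma \ref{shift} with $x=x_n$.
If a module $N$ is annihilated by $(x_1,\dots,x_{n-1})$, then $(0:_Nx_n)$ and $N/x_nN$ are annihilated by $(x_1,\dots,x_n)$, so $N\in\Y$ by Lemma \ref{shift}(2).
The induction hypothesis, applied to $\Y$, gives $M\in\Y$.
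By Lemma \ref{shift}(3) we have $M\in\X$.
\end{proof}

Here is the form in which the criterion will be used.

\begin{cor}\label{gen}
Let $\X$ be a resolving subcategory of $\mod R$.
If $M$ is a module such that $R/\p\in\X$ for all $\p\in\V(M)$, then $M\in\X$.
\end{cor}

\begin{proof}
Let $I$ be the annihilator of $\sEnd(M)$.
A module annihilated by $I$ has support in $\V(M)$ by Lemma \ref{end}, so a prime filtration shows that it lies in $\X$.
Apply Proposition \ref{ind} to generators of $I$.
\end{proof}

\begin{rem}
The statements of Proposition \ref{ind} and Corollary \ref{gen} are due to Takahashi; see \cite[Corollary 3.2(2) and Theorem 4.1]{kos}, where the number of operations is also counted.
The module $K_x(M)$ occurs in \cite[Proposition 4.2]{res}, and the observations behind (2) and (3) of Lemma \ref{shift} are the one-element case of \cite[Theorem 3.1 and Corollary 3.2(2)]{kos}.
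The simplification comes from Lemma \ref{shift}(1), which makes the one-element case sufficient.
\end{rem}

\section{Tensor products and Tor}\label{sec4}

In this section we use tensor products to verify the hypothesis of Corollary \ref{gen}, and deduce the classification.
The main point is the following proposition.

\begin{prop}\label{tor}
Let $\X$ be a resolving subcategory of $\mod R$ that is closed under tensor products, let $X,Y\in\X$, and put $T=\Tor_1(Y,X)$.
\begin{enumerate}[\rm(1)]
\item
One has $T/IT\in\X$ for every ideal $I$ of $R$.
\item
One has $R/\p\in\X$ for every $\p\in\Supp T$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $I=(x_1,\dots,x_n)$ and choose a surjection $\pi:F\to X$ with $F$ free.
The kernel $K$ of the surjection $(x_1,\dots,x_n,\pi):X^{\oplus n}\oplus F\to X$ is in $\X$.
Tensoring with $Y$ gives an exact sequence
$$
T^{\oplus n}\xrightarrow{(x_1,\dots,x_n)}T\to Y\otimes K\to Y\otimes(X^{\oplus n}\oplus F)\to Y\otimes X\to0,
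$$
in which the three tensor products lie in $\X$.
Hence the kernel $L$ of the surjection onto $Y\otimes X$ is in $\X$, and so is the kernel of the surjection $Y\otimes K\to L$.
The latter kernel is $T/IT$.

(2) By Noetherian induction we may assume that $R/\q\in\X$ for all primes $\q\supsetneq\p$.
The module $T/\p T$ is in $\X$ by (1), and by Nakayama's lemma it has rank $r>0$ over the domain $R/\p$.
Choosing $r$ linearly independent elements, we get an exact sequence
$$
0\to(R/\p)^{\oplus r}\to T/\p T\to C\to0
$$
with $\p C=0$ and $C_\p=0$.
Every prime in $\Supp C$ strictly contains $\p$, so a prime filtration shows that $C\in\X$.
Therefore $(R/\p)^{\oplus r}\in\X$, and $R/\p\in\X$.
\end{proof}

The classification follows at once.

\begin{thm}\label{main}
For every commutative Noetherian ring $R$, the following maps are mutually inverse bijections:
$$
\left\{
\begin{matrix}
\text{Resolving subcategories of $\mod R$}\\
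\text{closed under $\otimes$ and $\tr$}
\end{matrix}
\right\}
\begin{matrix}
\xrightarrow{\ \ \V\ \ }\\
\xleftarrow[\ \V^{-1}\ ]{}
\end{matrix}
\left\{
\begin{matrix}
\text{Specialization-closed sets}\\
\text{$\Phi\subseteq\Spec R$ with $\Phi\subseteq\s(R)$}
\end{matrix}
\right\}.
$$
\end{thm}

\begin{proof}
By Lemma \ref{easy}, it remains to show that $\V^{-1}(\V(\X))\subseteq\X$ for each $\X$ on the left.
Let $\p\in\V(\X)$.
By Lemma \ref{end} we have $\p\in\Supp\Tor_1(\tr X,X)$ for some $X\in\X$.
As $\tr X\in\X$, Proposition \ref{tor}(2) gives $R/\p\in\X$.
By Corollary \ref{gen}, every module $M$ with $\V(M)\subseteq\V(\X)$ is therefore in $\X$.
\end{proof}

\begin{rem}
The idea of extracting a module from the left end of a four-term exact sequence whose other terms are tensor products comes from \cite[Lemma 4.4]{crs}.
There the sequence is built from a socle element of an Ext module of finite length, which requires a preliminary reduction to the punctured spectrum of a local ring.
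Using the quotient $T/\p T$ instead of a socle avoids that reduction.
The induction in Proposition \ref{tor}(2) is the usual d\'evissage of coherent modules.
\end{rem}

\section{Automatic closure under transposes}\label{sec5}

In the proof of Theorem \ref{main}, transposes served only to supply a Tor module that does not vanish at a given prime.
In this section we obtain such a module without them.

The next lemma can be deduced from the bound of Altmann and Sather-Wagstaff on the number of strongly Tor-independent modules \cite[Theorem 1.1]{AS}, which extends a theorem of Gerko on Artinian rings \cite[Theorem 4.5]{G}.
We give a direct proof, borrowing Gerko's idea of tensoring together the inclusions of syzygies into free modules.
Over a local ring, $\syz X$ denotes the kernel of a minimal free cover of $X$.

\begin{lem}\label{indep}
Let $(R,\m,k)$ be a local ring.
Let $\Y$ be a subcategory of $\mod R$ that contains the free modules and is closed under $\syz$ and tensor products.
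If $\Tor_1(X,Z)=0$ for all $X,Z\in\Y$, then every module in $\Y$ is free.
\end{lem}

\begin{proof}
Choose a nonzero module $Y\in\Y$ of least depth $t$, and put $G=\Ext^t(k,-)$.
Then $G(Y)\ne0$, while $\Ext^{t-1}(k,-)$ vanishes on $\Y$.

Suppose that $X\in\Y$ is not free.
Its minimal free resolution gives an exact sequence
$$
0\to W\xrightarrow{j}F_1\xrightarrow{\partial}F_0\to X\to0
$$
with $W\in\Y$, $F_1\ne0$, $j(W)\subseteq\m F_1$ and $\partial(F_1)\subseteq\m F_0$.
For $Z\in\Y$, the hypothesis makes the following sequences exact:
\begin{gather*}
0\to W\otimes Z\to F_1\otimes Z\xrightarrow{\alpha}\syz X\otimes Z\to0,\\
0\to\syz X\otimes Z\xrightarrow{\beta}F_0\otimes Z\to X\otimes Z\to0.
\end{gather*}
The map $G(\beta)$ is injective because $X\otimes Z\in\Y$.
The composite $G(\beta)G(\alpha)=G(\partial\otimes Z)$ is zero, because $\partial$ has entries in $\m$ and $\m G(Z)=0$.
Hence $G(\alpha)=0$, and $G(j\otimes Z)$ is surjective.

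For $n\ge1$, the map $j^{\otimes n}\otimes Y:W^{\otimes n}\otimes Y\to F_1^{\otimes n}\otimes Y$ is, up to reordering the factors, a composite of $n$ maps of the form $j\otimes Z$ with $Z\in\Y$.
So $G$ takes it to a surjection.
Following it by a coordinate projection $F_1^{\otimes n}\otimes Y\to Y$, we get a map with image in $\m^nY$ that $G$ takes to a surjection.
Consequently $G(\m^nY)\to G(Y)$ is surjective for all $n$.

Let $P$ be a free resolution of $k$, and let $D\subseteq\Hom(P_t,Y)$ be the module of cocycles.
We have shown that every class in $G(Y)$ has a representative in $D\cap\m^n\Hom(P_t,Y)$.
For large $n$ this intersection lies in $\m D$, by the Artin--Rees lemma.
Thus $G(Y)=\m G(Y)=0$, a contradiction.
\end{proof}

We can now answer \cite[Question 4.8]{crs}, with no assumption on the ring.

\begin{thm}\label{auto}
Over a commutative Noetherian ring $R$, every resolving subcategory $\X$ of $\mod R$ that is closed under tensor products is closed under transposes.
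\end{thm}

\begin{proof}
Fix $\p\in\V(\X)$, and let $\Y\subseteq\mod R_\p$ consist of the direct summands of the modules $X_\p$ with $X\in\X$.
Then $\Y$ contains the free modules and some nonfree module, and it is closed under tensor products.
It is also closed under $\syz$.
Indeed, let $N$ be a direct summand of $X_\p$ with $X\in\X$, and let $L\in\X$ be the kernel of a surjection from a free module onto $X$; then $\syz N$ is a direct summand of $L_\p$.

By Lemma \ref{indep}, there are $X,Y\in\X$ with $\Tor_1(Y,X)_\p\ne0$.
Hence $R/\p\in\X$ by Proposition \ref{tor}(2).
Corollary \ref{gen} now gives $\X=\V^{-1}(\V(\X))$, which is closed under transposes by Lemma \ref{easy}.
\end{proof}

\section{An example}\label{sec6}

We close with an example showing that the two operations in Theorem \ref{auto} cannot be interchanged.
It also shows the construction of Proposition \ref{tor} at work.

\begin{ex}
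Let $k$ be a field, $A=k[y]/(y^2)$ and $R=A[x]/(x^2)$.
Let $\X$ consist of the $R$-modules that are free over $A$.

(1) The subcategory $\X$ is clearly resolving, and it is closed under transposes.
Indeed, $R\cong\Hom_A(R,A)$ as $R$-modules, so $M^*\cong\Hom_A(M,A)$ is $A$-free for $M\in\X$.
The exact sequence $0\to M^*\to F_0^*\to F_1^*\to\tr M\to0$ shows that $\tr M$ has finite projective dimension over the Artinian local ring $A$, and so is $A$-free.

(2) The nonfree $R$-module $X=R/(x)$ is in $\X$, while $k$ is not.
Thus $\X$ and $\mod R$ are distinct and have the same nonfree locus.

(3) For $I=(y)$ and the natural surjection $R\to X$, the module $K\subseteq X\oplus R$ in the proof of Proposition \ref{tor}(1) has generators $u=(1,-y)$ and $v=(0,x)$, with defining relations $xu+yv=0$ and $xv=0$.
Hence $X\otimes K\cong X\oplus k$, and a single tensor product of modules in $\X$ already has the residue field as a direct summand.
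\end{ex}

\begin{thebibliography}{9}

\bibitem{AS}
H. Altmann and K. Sather-Wagstaff, On Gerko's strongly Tor-independent modules, arXiv:2012.03361.

\bibitem{AB}
M. Auslander and M. Bridger, {\em Stable module theory}, Mem. Amer. Math. Soc. {\bf 94} (1969).

\bibitem{DT}
H. Dao and R. Takahashi, Classification of resolving subcategories and grade consistent functions, {\em Int. Math. Res. Not. IMRN} (2015), no. 1, 119--149. Numbering as in arXiv:1202.5605.

\bibitem{G}
A. Gerko, On the structure of the set of semidualizing complexes, {\em Illinois J. Math.} {\bf 48} (2004), 965--976.

\bibitem{res}
R. Takahashi, Modules in resolving subcategories which are free on the punctured spectrum, {\em Pacific J. Math.} {\bf 241} (2009), 347--367. Numbering as in arXiv:0901.1174.

\bibitem{stcm}
R. Takahashi, Classifying thick subcategories of the stable category of Cohen--Macaulay modules, {\em Adv. Math.} {\bf 225} (2010), 2076--2116.

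\bibitem{crs}
R. Takahashi, Classifying resolving subcategories over a Cohen--Macaulay local ring, {\em Math. Z.} {\bf 273} (2013), 569--587. Numbering as in arXiv:1203.1294.

\bibitem{kos}
R. Takahashi, Reconstruction from Koszul homology and applications to module and derived categories, {\em Pacific J. Math.} {\bf 268} (2014), 231--248. Numbering as in arXiv:1210.1982.

\bibitem{Y}
Y. Yoshino, {\em Cohen--Macaulay modules over Cohen--Macaulay rings}, London Math. Soc. Lecture Note Ser. {\bf 146}, Cambridge University Press, 1990.

\end{thebibliography}
\end{document}
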